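\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gmlog}{\mathbb{G}_{m,\log}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\bar}[1]{\overline{#1}}

\begin{document}
\title{Duals of log abelian varieties without quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
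\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Kajiwara, Kato, and Nakayama that the dual of an \'etale locally polarizable log abelian variety is a log abelian variety.
\end{abstract}

\section*{Contents}

\noindent \S\ref{s:pre}. Preliminaries

\noindent \S\ref{s:q}. A homomorphism from $A^*$ to $A$

\noindent \S\ref{s:desc}. A criterion for representability

\noindent \S\ref{s:main}. The main theorem

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{Primary 14K10; Secondary 14A21, 14D06}

\section*{Introduction}

Let $A$ be a log abelian variety over an fs log scheme. In the case of constant degeneration, its dual $A^*$ is given by the dual log $1$-motif (\cite{KKN2}). Kajiwara, Kato, and Nakayama recently proved that $A^*$ is a log abelian variety over any base, provided that $A$ is \'etale locally polarizable (\cite{D} Theorem 3.10). They present $A^*$ as the quotient of $A$ by the kernel of a polarization $p$. For this, they construct weight filtrations on finite subgroups of $A$ by Kato's structure theory of log finite group schemes, prove a quotient theorem one weight at a time, and show that $\Ker(p)$ is log flat.

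We prove the same theorem without any of these steps. There is a homomorphism $q\colon A^*\to A$ such that $pq$ and $qp$ are multiplication by a positive integer. Its fibers become ordinary finite schemes after a kummer log flat covering. Hence the semiabelian part of $A^*$, and each of its cosets, is obtained as a quasi-finite scheme over the semiabelian part of $A$ by taking invariants under a diagonalizable group. Everything that we need to know about these schemes can then be read off over Artin rings, where the degeneration is constant.

Some ideas come from earlier work. Lemma \ref{l:E} is essentially contained in \cite{D} 3.5 and the proof of \cite{D} 3.8, and the use of formal sections and approximation in Proposition \ref{p:n} follows \cite{D} 3.6. We include the proofs. An isogeny in the reverse direction is used for the separability of a quotient in \cite{PEL} Lemma 1.4.7 and \cite{D} 2.5. Proposition \ref{p:desc} is in the spirit of the known criteria for descent of vector bundles along a quotient by a linearly reductive group (cf.\ \cite{K} Section 6, \cite{Al} Theorem 10.3). We do not reprove the quotient theorem or the biduality in \cite{D}.

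Section \ref{s:pre} lists the foundational results that we quote. Section \ref{s:q} constructs $q$ and the map from $A^*$ to its expected discrete part. Section \ref{s:desc} contains the descent argument, and Section \ref{s:main} deduces the theorem.

\section{Preliminaries}\label{s:pre}

\begin{para}\label{def}
Log schemes and their fiber products are fs, and kfl means kummer log flat. Unless the kfl topology is mentioned, sheaves, images, and quotients are taken on the strict \'etale site of all fs log schemes over the base.

A sheaf over $U$ is \emph{classical} if it is represented by a $U$-scheme with the inverse image log structure. A \emph{thick point} of $U$ is $\Spec(R/m^k)$ with the inverse image log structure, where $(R,m)$ is a strict local ring of $U$ and $k\ge1$. For $k=1$, we call it a \emph{geometric point} $u$. We write $\bar M_u=M_u/\cO_u^\times$ additively, and $\alpha\le\beta$ in $\bar M_u^{\gp}$ means $\beta-\alpha\in\bar M_u$. Put $\Gamma=\Gmlog/\Gm$.

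By \cite{KKN2} 4.1, an abelian sheaf $A$ over $S$ is a log abelian variety if the following hold.

(L1) Over each geometric point of $S$, it is a log abelian variety with constant degeneration.

(L2) \'Etale locally on $S$, there are a semiabelian scheme $G$, an admissible pairing $\pair{\ }{\ }\colon X\times Y\to\Gamma$ of finitely generated free $\Z$-modules, and an exact sequence
$$0\to G\to A\overset{\pi}{\to}Q\to0,\qquad Q=\cHom(X,\Gamma)^{(Y)}/\bar Y.$$

(L3) The zero locus of any $a\in A(U)$ is represented by an fs log scheme finite over $U$.

Here $\bar X$ and $\bar Y$ are the images of $X$ in $\cHom(Y,\Gamma)$ and of $Y$ in $\cHom(X,\Gamma)$. The superscript $(Y)$ selects the \emph{bounded} homomorphisms $h$: at every geometric point, for each $x\in X$, there are $y,y'\in Y$ with $\pair xy\le h(x)\le\pair x{y'}$. Such an $h$ factors through $\bar X$. Admissibility (\cite{KKN2} 7.1) is symmetric in $X$ and $Y$. We put
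$$Q^*=\cHom(Y,\Gamma)^{(X)}/\bar X,\qquad E=\cExt(A,\Gmlog).$$
\end{para}

\begin{para}\label{const}
We recall the case of constant degeneration (\cite{KKN2} 2.7, 2.8, and Theorems 3.4, 4.6, 7.4). Let $T$ be a log scheme over $S$ on which the rank of $\bar X$ is locally constant, for example an artinian one. Then $A_T$ comes from a log $1$-motif $[\bar Y\to G_{T,\log}]$. If $[\bar X\to G^*_{T,\log}]$ is the dual log $1$-motif, then $E_T=G^*_{T,\log}/\bar X$. This is an extension of $\cHom(\bar Y,\Gamma)/\bar X$ by the semiabelian scheme $G_T^*$. The inverse image $A_T^*$ of $Q^*_T$ is a log abelian variety with constant degeneration. So we have an exact sequence, compatible with base change,
\begin{equation}\tag{$*$}
0\to G_T^*\to A_T^*\overset{\tau_T}{\longrightarrow}Q_T^*\to0 .
\end{equation}

Over a general base, the \emph{dual} $A^*\subset E$ consists of the sections whose pullback to every fs log point $T$ lies in $A^*_T$ (\cite{D} 3.1). Since boundedness is a pointwise condition, $A^*$ restricts to $A^*_T$ for every $T$ as above.

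A \emph{polarization} is a symmetric biextension of $(A,A)$ by $\Gmlog$ which comes from a polarization of the log $1$-motif at each geometric point. We regard it as a homomorphism $p\colon A\to A^*$. Over $T$ as above, it induces an isogeny $G_T\to G_T^*$ and an injection $\phi\colon\bar Y\to\bar X$ with finite cokernel. The induced map $Q_T\to Q^*_T$ is $h\mapsto h\circ\phi$. The form $\pair{\phi y}{z}$ is symmetric, and $\pair{\phi y}{y}\in\bar M_u\smallsetminus\{0\}$ for $0\ne y\in\bar Y_u$.
\end{para}

\begin{para}\label{facts}
Over a general base, we use the following facts on a polarized log abelian variety $(A,p)$ and on the kfl topology.

(1) $\cHom(A,\Gmlog)=0$ (\cite{KKN5} Proposition 2.1). Hence $E(U)=\Ext(A_U,\Gmlog)$.

(2) The maps $\phi$ at the geometric points are the stalks of a homomorphism of sheaves $\phi\colon\bar Y\to\bar X$ (\cite{KKN5} Section 2; cf.\ \cite{PEL} 1.3.6 (1)).

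(3) Consider filtered limits of affine fs log schemes with strict transition maps. A weak log abelian variety over the limit comes from a finite stage, and $A$ takes such limits to colimits (\cite{KKN4} Proposition 9.2). So do the groups of extensions of $A$ and of biextensions of $(A,A)$ by $\Gmlog$ (\cite{KKN5} Section 12, especially Proposition 12.8; cf.\ \cite{KKN7} Proposition 2.6).

(4) If $\Spec(R)$ is an fs log scheme over $S$ with $(R,m)$ complete, noetherian, and strictly local, then $E(R)\to\varprojlim E(R/m^k)$ is injective (\cite{KKN6} Proposition 1.3).

(5) Kfl coverings are open maps. Representable functors and $\Gmlog$ are kfl sheaves. Every kfl $\Gmlog$-torsor is \'etale locally trivial. (\cite{K} Proposition 2.5, Theorems 3.1 and 3.2, and Section 5. The noetherian hypothesis for the last assertion is removed by descending a cocycle to a noetherian base.)

(6) If $S$ is locally noetherian, any log abelian variety $A$ over $S$ is a kfl sheaf. For $N\ge1$, the map $N\colon A\to A$ is kfl surjective, and $A[N]$ is kfl locally on $S$ a classical finite flat group scheme (\cite{Z} Theorem 1.1 and Corollary 2.1, \cite{KKN4} Proposition 18.1).
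\end{para}

\begin{para}\label{setup}
Our aim is to verify (L1)--(L3) for $A^*$. These conditions are \'etale local on $S$ and stable under base change. So we may assume that $S$ is affine with a chart, and that $p$ is given.

Write $S$ as a limit as in \ref{facts} (3) of log schemes $S_\lambda$ of finite type over $\Z$. Then $A$ and the symmetric biextension $p$ come from some $S_\lambda$. The set of points of $S_\lambda$ at which $p$ is a polarization is constructible, because the condition is open and closed on each stratum on which $\bar M$, $\bar X$, and $\bar Y$ are locally constant. This set contains the image of $S$, so it is all of $S_\lambda$ for large $\lambda$ (\cite{EGA} 8.3.4).

Thus, \emph{from now on, we assume that $S$ is of finite type over $\Z$, and that $p$ and the sequence in} (L2) \emph{are given on $S$.}

Cover $S$ by finitely many connected locally closed subschemes over which the degeneration is constant. Let $d\ge1$ be a common multiple of the orders of $\Coker(\phi)$ and the degrees of the isogenies $G_T\to G_T^*$ on these subschemes. Put
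$$n=d^2,\qquad N=n^2 .$$
Then $d$ kills $\Coker(\phi)$, and it kills $\Ker(G_T\to G_T^*)$ for every artinian $T$ over $S$. By the symmetry of $\pair{\phi y}{z}$, composition with $\phi$ and with $d\phi^{-1}$ defines homomorphisms
$$\bar p\colon Q\to Q^*,\qquad r\colon Q^*\to Q,\qquad\text{with}\quad r\bar p=d,\quad\bar pr=d .$$
\end{para}

\begin{lem}\label{l:Q}
Let $U$ be an fs log scheme over $S$, and let $u$ be a geometric point of $U$.

$(1)$ The stalk of $Q^*$ at $u$ on the small \'etale site of $U$ is $Q^*(u)$. Hence two sections agree at an open set of points, and they are equal if they agree at all points.

$(2)$ If $v\to u$ is a kummer morphism of log points, then $Q^*(u)\to Q^*(v)$ is injective.

$(3)$ The zero locus of a torsion section of $Q^*$ over $U$ is represented by an open subscheme of $U$.

$(4)$ A section $b$ of $E$ belongs to $A^*$ if it does so kfl locally, or if a positive multiple of $b$ does.
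\end{lem}

\begin{proof}
(1) The assertion holds for $\Gamma$, so it suffices to see that a homomorphism $h$ which is bounded at $u$ is bounded near $u$. Take a chart $P\cong\bar M_u$ on a neighborhood on which the pairing and $h$ lift to $P^{\gp}$. The required inequalities hold in $P^{\gp}$, hence on the whole neighborhood.

(2) This follows from the injectivity of $\bar M_u^{\gp}\to\bar M_v^{\gp}$.

(3) By (1), it suffices to show that $Q^*(u)\to Q^*(v)$ is injective on torsion elements for \emph{every} morphism $v\to u$ of log points with separably closed fields. A nonzero element of $\bar M_u$ remains nonzero in $\bar M_v$. So the positivity of $\pair{\phi y}y$ gives $\bar X_u=\bar X_v$. Suppose that $kh=x\in\bar X_u$ with $k\ge1$, and that $h$ becomes $x'\in\bar X_v$ over $v$. Then $x=kx'$, and $h=x'$ because $\bar M_u^{\gp}$ is torsion-free.

(4) We have to show that a homomorphism $h\colon\bar Y_u\to\bar M_u^{\gp}$ representing the image of $b$ is bounded. An inequality in $\bar M_u^{\gp}$ can be tested after a kummer extension, which settles the first case.

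For the second, let $x\in\bar X_u$ and $y\in\bar Y_u$. For any homomorphism $\nu\colon\bar M_u\to\N$, the form $\nu\pair{\phi y}{z}$ is positive semidefinite, so $\nu\pair{\phi y}y=0$ implies $\nu\pair xy=0$. Finitely many such $\nu$ define the order on $\bar M_u^{\gp}$. Hence $\pm\pair xy\le c\pair{\phi y}y$ for large $c$. Therefore $h$ is bounded if and only if, for each $y$, we have $\pm h(y)\le c\pair{\phi y}y$ for large $c$. This condition is the same for $h$ and for its positive multiples.
\end{proof}

\section{A homomorphism from $A^*$ to $A$}\label{s:q}

\begin{lem}\label{l:E}
The sheaves $E$ and $A^*$ are kfl sheaves. Kfl locally on $S$, the sheaf $A^*[N]$ is classical and finite.
\end{lem}

\begin{proof}
By \ref{facts} (5) and (6), extensions of $A_U$ by $\Gmlog$ are the same for the \'etale and the kfl topologies. They have no nontrivial automorphisms by \ref{facts} (1), so their classes glue. Thus $E$ is a kfl sheaf. The kfl exact sequence $0\to A[N]\to A\to A\to0$ and \ref{facts} (1) give
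$$E[N]=\cHom(A[N],\Gmlog)=\cHom(A[N],\Gm).$$
Kfl locally on $S$, this is the Cartier dual of a classical finite flat group scheme. By Lemma \ref{l:Q} (4), $A^*$ is a kfl subsheaf of $E$, and $A^*[N]=E[N]$.
\end{proof}

\begin{prop}\label{p:n}
The kernel and the cokernel of $p\colon A\to A^*$, as \'etale sheaves, are killed by $n$.
\end{prop}

\begin{proof}
Let $a\in A(U)$ satisfy $p(a)=0$. By \ref{facts} (3), we may assume that $U$ is of finite type over $S$. The section $\bar p\pi(a)$ vanishes at every geometric point, so it is zero. Applying $r$, we get $da\in G(U)$. Over each thick point $T$ of $U$, the section $da$ lies in $\Ker(G_T\to G_T^*)$, so $na$ vanishes over $T$. Since $U$ is noetherian, $na=0$.

Next let $b\in A^*(U)$, and let $u$ be a geometric point of $U$. We solve $p(a)=nb$ near $u$. By \ref{facts} (3), we may assume that $U$ is of finite type over $S$, retaining only the hypotheses $b\in E(U)$ and $b_u\in A^*(u)$. Let $(R,m)$ be the strict local ring at $u$, and let $T_k=\Spec(R/m^k)$. Then $b$ belongs to $A^*$ over every $T_k$.

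After shrinking $U$, extend $\tau_u(b)$ to $t\in Q^*(U)$ and lift $r(t)$ to $a_0\in A(U)$. By $(*)$, the section $c=db-p(a_0)$ belongs to $G^*_{T_k}$ over $T_k$. Multiplication by $d$ on $G_{T_k}$ factors uniquely as $s_kp$ with $s_k\colon G^*_{T_k}\to G_{T_k}$, and we have $ps_k=d$. The points $s_k(c)\in G(T_k)$ are compatible. Since $G$ is a scheme, they define a point $g\in G(\hat R)$. By \ref{facts} (4), $p(g)=dc$, that is,
$$p(da_0+g)=nb\quad\text{in }E(\hat R).$$

By \ref{facts} (3), the equation $p(a)=nb$ therefore has a solution over a finitely generated $R$-subalgebra $R'$ of $\hat R$. As $R$ is excellent and henselian, there is an $R$-homomorphism $R'\to R$ by the approximation theorem (\cite{St} Tag 07QY). So there is a solution over $R$, and hence over an \'etale neighborhood of $u$.
\end{proof}

\begin{para}\label{q}
For a section $b$ of $A^*$, choose locally a section $a$ of $A$ with $p(a)=nb$, and put $q(b)=na$. By Proposition \ref{p:n}, such an $a$ exists, and $na$ does not depend on the choice. We obtain a homomorphism
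$$q\colon A^*\to A\qquad\text{with}\quad qp=N,\quad pq=N.$$
\end{para}

\begin{lem}\label{l:fib}
For $a\in A(U)$ and $b\in A^*(U)$, the fibers $q^{-1}(a)$ and $p^{-1}(b)$ are classical and finite, kfl locally on $U$.
\end{lem}

\begin{proof}
By \ref{facts} (6) and Lemma \ref{l:E}, we may assume that $A[N]$ and $A^*[N]$ are classical and finite over $U$, that $a=Na_1$, and that $q(b)=Na_2$. Then $q^{-1}(a)$ is the translate by $p(a_1)$ of the kernel of $q\colon A^*[N]\to A[N]$. The section $b-p(a_2)$ is killed by $q$, and $p^{-1}(b)$ is the translate by $a_2$ of the fiber of $p\colon A[N]\to A^*[N]$ over this section.
\end{proof}

\begin{prop}\label{p:tau}
There is a homomorphism $\tau\colon A^*\to Q^*$ which induces $\tau_T$ over every $T$ as in {\rm\ref{const}}. It satisfies $\tau p=\bar p\pi$ and $\pi q=d^3r\tau$.
\end{prop}

\begin{proof}
Let $b\in A^*(U)$ and $t\in Q^*(U)$. We claim that the set $O$ of points $u$ of $U$ with $\tau_u(b)=t_u$ is open.

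Take a kfl covering $U'\to U$ over which $p^{-1}(b)$ is a classical finite scheme $Z$. Over a geometric point of $U'$, the sheaf $A^*$ is a log abelian variety, so $N=pq$ is kfl surjective on it. Hence $Z\to U'$ is surjective. It is also closed, and $U'\to U$ is open and surjective. So it suffices to show that the inverse image of $O$ in $Z$ is open. Over $Z$, we have $b=p(a)$ for the tautological section $a$. By Lemma \ref{l:Q} (2), this inverse image is the set where $\bar p\pi(a)$ and $t$ agree, which is open by Lemma \ref{l:Q} (1).

By the claim, an extension of $\tau_u(b)$ to a small \'etale neighborhood of $u$ has the value $\tau_v(b)$ at every geometric point $v$. By Lemma \ref{l:Q} (1), these extensions glue to a section $\tau(b)\in Q^*(U)$. Additivity, functoriality, agreement with $\tau_T$, and $\tau p=\bar p\pi$ all hold because they hold at points. Finally, if $p(a)=nb$, then
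$$\pi q(b)=d^2\pi(a)=d\,r\bar p\pi(a)=d\,r\tau(nb)=d^3r\tau(b).\qedhere$$
\end{proof}

\section{A criterion for representability}\label{s:desc}

A sheaf which is kfl locally classical need not be classical, as a nonstrict kummer covering shows. The next proposition says that the obstruction is visible at thick points.

\begin{prop}\label{p:desc}
Let $U$ be a noetherian fs log scheme, and let $F$ be a kfl sheaf of sets over $U$ satisfying the following {\rm(i)} and {\rm(ii)}.

{\rm(i)} Kfl locally on $U$, the sheaf $F$ is classical, quasi-finite, and separated.

{\rm(ii)} $F_T$ is classical for every thick point $T$ of $U$.

\noindent Then $F$ is classical, quasi-finite, and separated over $U$.
\end{prop}

\begin{proof}
Quasi-finite separated schemes satisfy fppf descent. So we may assume that $U$ is affine with a chart $P$, and that the covering in (i) is quasi-compact. By \cite{K} Proposition 2.7 (2), this covering becomes strict, hence a classical fppf covering, over $U'=U\otimes_{\Z[P]}\Z[P']$ for some kummer homomorphism $P\to P'$. By fppf descent again, $F'=F\times_UU'$ is a classical, quasi-finite, and separated $U'$-scheme. In particular, it is quasi-affine.

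The ring $\cO(U')$ is graded by $(P')^{\gp}/P^{\gp}$, and its part of degree $0$ is $\cO(U)$. The grading is an action of the finite diagonalizable group $\mu=\Spec\Z[(P')^{\gp}/P^{\gp}]$, and $\mu\times U'\cong U'\times_UU'$ (\cite{K}, proof of Proposition 2.5).

Thus $\mu$ acts on $F'$. Let $W$ be the quotient scheme (\cite{SGA} V, Th\'eor\`eme 4.1). It is obtained by covering $F'$ by $\mu$-stable affine open sets $\Spec(C)$ and gluing the spectra of the parts $C_0$ of degree $0$. The map $F'\to W$ is finite and surjective, and $W$ is quasi-finite and separated over $U$. Like the formation of $C_0$, that of $W$ commutes with every strict base change on $U$.

Give $W$ the inverse image log structure from $U$. The $\mu$-invariant map $F'\to W$ descends to a morphism of kfl sheaves $F\to W$. It is enough to prove that its base change
$$j\colon F'\to W\times_UU'$$
is an isomorphism. This $j$ is a finite morphism of classical $U'$-schemes.

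Let $T$ be a thick point of $U$. By (ii), $F'_T$ is the scheme $F_T\times_TU'_T$, with $\mu$ acting on the second factor. Taking degree $0$, we get $W_T=F_T$. So $j_T$ is an isomorphism. As $T$ is arbitrary, the map of coherent sheaves $\cO_{W\times_UU'}\to j_*\cO_{F'}$ is bijective modulo every power of the maximal ideal of every point. Hence it is bijective.
\end{proof}

\section{The main theorem}\label{s:main}

\begin{thm}[\cite{D} Theorem 3.10]
Let $A$ be an \'etale locally polarizable log abelian variety over an fs log scheme $S$. Then $A^*$ is a log abelian variety over $S$.
\end{thm}

We may assume that we are in the situation of \ref{setup}. The condition (L1) holds by \ref{const}. We prove (L2) in \ref{fiber} and \ref{L2}, and (L3) in \ref{L3}.

\begin{para}\label{fiber}
Let $U$ be of finite type over $S$, and let $t\in Q^*(U)$. Assume that $d^3r(t)$ lifts to $a\in A(U)$, as it does \'etale locally. We show that the fiber $F=\tau^{-1}(t)\subset A^*_U$ is classical, separated, smooth, and surjective over $U$.

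By Lemmas \ref{l:E} and \ref{l:Q} (1), (2), $F$ is a kfl sheaf. If $T$ is an artinian strictly local log scheme over $U$, then $t$ lifts to $A^*(T)$ by $(*)$, and translation by a lift gives
\begin{equation}\tag{$**$}
F\times_UT\cong G_T^*.
\end{equation}

Since $\pi q=d^3r\tau$, we have a morphism
$$f\colon F\to G_U\;;\quad b\mapsto q(b)-a.$$
We apply Proposition \ref{p:desc} to $F$, regarded as a sheaf over $G_U$ by $f$.

Let $g\in G(G_U)$ be the tautological section. Over $G_U$, the sheaf $F$ is the part of $q^{-1}(a+g)$ where $\tau(b)=t$. Every section $b$ of $q^{-1}(a+g)$ satisfies
$$N\tau(b)=\tau pq(b)=\bar p\pi(a)=Nt .$$
So $\tau(b)-t$ is torsion, and $F$ is open in $q^{-1}(a+g)$ by Lemma \ref{l:Q} (3). Thus (i) follows from Lemma \ref{l:fib}.

If $T$ is a thick point of $G_U$, then by $(**)$, $F\times_{G_U}T$ is the fiber of a morphism $G_T^*\to G_T$ over a section of $G_T$. This is classical, so (ii) holds.

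Therefore $F$ is classical, quasi-finite, and separated over $G_U$. In particular, it is classical, separated, and of finite type over $U$. By $(**)$, it is smooth and surjective over every thick point of $U$. By the local criterion of flatness, it is flat over $U$, and hence smooth and surjective over $U$.
\end{para}

\begin{para}\label{L2}
Take $U=S$, $t=0$, and $a=0$ in \ref{fiber}. We see that $G^*:=\Ker(\tau)$ is a smooth separated commutative group scheme whose geometric fibers are the $G_u^*$. So it is a semiabelian scheme.

By the chart argument in the proof of Lemma \ref{l:Q} (1), any section of $Q^*$ is locally pulled back from a log scheme of finite type over $S$. A smooth surjective morphism has sections \'etale locally, so \ref{fiber} shows that $\tau$ is surjective. We obtain the exact sequence of \'etale sheaves
$$0\to G^*\to A^*\overset{\tau}{\to}\cHom(Y,\Gmlog/\Gm)^{(X)}/\bar X\to0,$$
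which is (L2) for the transposed pairing.
\end{para}

\begin{para}\label{L3}
Let $U$ be any fs log scheme over $S$, and let $Z$ be the zero locus of $b\in A^*(U)$. It is contained in the zero locus of $q(b)$, which is finite over $U$ by (L3) for $A$. Replacing $U$ by the latter, we may assume that $Nb=pq(b)=0$.

By Lemma \ref{l:Q} (3), the zero locus of $\tau(b)$ is then an open subscheme of $U$. On it, $b$ is a section of the separated scheme $G^*$. So $Z\to U$ is a strict immersion. Kfl locally, $b$ is a section of the classical finite scheme $A^*[N]$ (Lemma \ref{l:E}), so $Z$ becomes closed on a kfl covering of $U$. Such a covering is open and surjective. Hence $Z$ is closed in $U$. This proves (L3) and the theorem. \qed
\end{para}

\end{document}
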